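# Products and infinite cycles in the Real homological homotopy fixed point spectral sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho, Gerhardt, Keenan, Moreno and Quigley constructed a multiplicative spectral sequence for the continuous Bredon homology of twisted circle homotopy fixed points. We give a short proof of their theorem. The Leibniz rule on every page, including the twist on $E^2$, comes from the cup square of the fundamental class of a representation sphere. We also obtain their infinite cycles directly from the map $v\mapsto(v,-v)$. One of those cycles needs a correction term, which we determine.

## 1. Introduction

Let $\mathbb T$ be the circle group and let $G=\mathbb T\rtimes C_2=O(2)$. Write $\sigma$ and $\rho=1+\sigma$ for the sign and regular representations of $C_2$, and $a_U\colon S^0\to S^U$ for the Euler class of a representation $U$. Put $H=H\underline{\mathbb F}_2$ and $\mathcal A_\star=\pi_\star(H\wedge H)$, where $\star$ ranges over $RO(C_2)$.

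Let $L=\mathbb C$ be the standard representation of $G$, which restricts to $\rho$, and let $S_n=S(nL)$ be the unit sphere. For a $C_2$-spectrum $X$ with twisted $\mathbb T$-action, write $X^h=X^{h_{C_2}\mathbb T}$ and
$$X_n=F((S_n)_+,X)^h,\qquad H^c_\star(X^h)=\lim_n H_\star X_n .$$
The element $-1\in\mathbb T$ induces an involution $\mu$ of $H_\star X$.

The following is the main theorem of [CGKMQ], their Theorem A, together with their statement about the abutment.

**Theorem 1.** *The tower $(X_n)$ gives a natural, conditionally convergent spectral sequence of $\mathcal A_\star$-comodules*
$$E^2_{-2n,V}=y^nH_V(X)\ \Longrightarrow\ H^c_{V-n\rho}(X^h),\qquad n\ge0 .$$
*Suppose that $X$ is an $E_\infty$-algebra in $C_2$-spectra with twisted $\mathbb T$-action, or merely a monoid in their homotopy category. Then this is a multiplicative spectral sequence of $\mathcal A_\star$-comodule algebras, with*
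$$E^2=H_\star(X)\langle y\rangle,\qquad yx=\mu(x)y,$$
*where $H_\star X$ has the Pontryagin product. The filtration of $H^c_\star(X^h)$ is multiplicative. When convergence is strong, its associated graded is $E^\infty$ as a comodule algebra.*

**Previous proofs.** The nonequivariant theorem is due to Bruner and Rognes [BR, Theorem 1.1]. The only earlier proof of the Real theorem that I know is the one in [CGKMQ], which follows theirs. The additive part is formal, and the work is in the products [CGKMQ, §5.1]. There the diagonal of $S_\infty$ is deformed to a filtered map by equivariant obstruction theory. Its components are identified using the tom Dieck splitting and geometric fixed points. The axioms of a multiplicative Cartan–Eilenberg system are then checked by comparing stable maps between stunted spheres, with a separate argument for $d^2$.

**What is new.** Our proof needs none of these steps. The Thom isomorphism reduces all differentials to those leaving column zero. On that column, $d^{2r}$ is the coefficient of $\iota$ in a *ring homomorphism*
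$$H_\star X_r\longrightarrow H_\star(X)[\iota]/(\iota^2-a_{r\rho-1}\iota).$$
Comparing coefficients gives every Leibniz rule at once.

The additive description of this homomorphism is from [BR, §3] and [CGKMQ, §4.1], where it serves to study Dyer–Lashof operations. The resulting product formula for $r=1$ is in [CGKMQ, §4.2]. We reprove both. Periodicity by Thom and Euler classes is a standard device; compare [GM].

We also give a direct proof of the other general result of [CGKMQ], their Theorem B, which is modelled on [BR, Theorem 1.2]. Here $Q^W$ denotes Wilson's operations [W1, W2].

**Theorem 2.** *Let $X$ be a $C_2$-$E_\infty$-algebra with twisted $\mathbb T$-action. Suppose that $x\in H_VX$ survives to $E^{2r}$ and that $d^{2r}x=y^r\delta x$. Then the following $2r$ classes survive to $E^\infty$.*

*(a) If $V=k\rho$: the classes $Q^{j\rho}x$ and $Q^{j\rho+\sigma}x$ for $k\le j\le k+r-2$, and*
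$$Q^{(k+r-1)\rho}x+a_\sigma x\,\delta x,\qquad Q^{(k+r-1)\rho+\sigma}x+x\,\delta x .$$

*(b) If $V=k\rho+1$: the classes*
$$Q^{k\rho+\sigma}x,\ \ Q^{(k+1)\rho}x,\ \dots,\ Q^{(k+r-1)\rho+\sigma}x,\qquad Q^{(k+r)\rho}x+x\,\delta x .$$

The term $a_\sigma x\,\delta x$ is absent from [CGKMQ, Theorem B(a)]. Section 5 shows that the statement is false without it.

The earlier proofs show that differentials commute with power operations, and then compute the spectral sequence of the extended square of $(S_r)_+\wedge S^V$. We instead map in a finite complex with exactly $2r$ cells and no differentials. This avoids the Cartan formula and the $C_2$-$E_\infty$ structures on function spectra built in [CGKMQ, §2.5]. We do not revisit the computations in their Theorems C and D.

## 2. Conventions

Let $\mathcal C$ be the category of $C_2$-spectra with twisted $\mathbb T$-action, that is, of local systems of genuine $C_2$-spectra on $B_{C_2}\mathbb T$ [QS]. We use its formal properties:

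* $\mathcal C$ is stable and closed symmetric monoidal, and pointed $G$-spaces have suspension spectra in it. The forgetful functor to $C_2$-spectra preserves smash products and function spectra, and detects equivalences.
* The trivial-action functor has right adjoint $(-)^h$. Its left adjoint sends a pointed $G$-space $K$ to $(S_\infty)_+\wedge_{\mathbb T}K$.
* For a pointed $C_2$-space $K$, restriction gives $F(G_+\wedge_{C_2}K,Z)^h\simeq F(K,Z)$.

The commutative ring $C_2$-spectrum $H$ has trivial $\mathbb T$-action. We use the freeness of $\mathcal A_\star$ over $\pi_\star H$ and Stong's calculation (see [HK] for both):
$$\pi_{p+q\sigma}H=\begin{cases}\mathbb F_2& p\ge0,\ p+q\le0,\\ \mathbb F_2& p\le-2,\ p+q\ge0,\\0&\text{otherwise.}\end{cases}\tag{1}$$
Since $\pi_0H=\mathbb F_2$, there are no signs in products, and every self-equivalence of a representation sphere acts as the identity on maps into an $H$-module.

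## 3. Proof of Theorem 1

### 3.1. The spectral sequence

This step is as in [BR] and [CGKMQ]. The space $S_{n+1}$ is obtained from $S_n$ by attaching the cell $G\times_{C_2}D(n\rho)$, whose characteristic map extends $v\mapsto(v,\sqrt{1-|v|^2})$. This gives fibre sequences
$$\Sigma^{-n\rho}X\to X_{n+1}\to X_n .$$
Applying $H_\star$ gives an exact couple of comodules. Put
$$A_n=H_\star X_n,\qquad N=A_1=H_\star X .$$
We place the $n$th fibre in column $-2n$, and write $y^nx$ for the class there corresponding to $x\in N$. Since $A_0=0$, the spectral sequence converges conditionally to $\lim A_n$ by definition [B, Definition 5.10]. This proves the additive statement.

Put $M=H\wedge X$ and $h(K)=\pi_\star F(K,M)^h$. Induction over the fibre sequences gives $H\wedge X_n\simeq F((S_n)_+,M)^h$. Thus $A_n=h((S_n)_+)$, and we have the spectral sequence of the filtered space $(S_n)$ in the cohomology theory $h$. In particular, it is natural in the object $M$ of $\mathcal C$.

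A class in $E^2_{-2n}=h(S_{n+1}/S_n)$ survives to $E^{2r}$ exactly when it extends over $S_{n+r}/S_n$. Its differential is represented by the image of any extension under the connecting map
$$h(S_{n+r}/S_n)\to h(S_{n+r+1}/S_{n+r})\cong N .$$
For $n=0$, call this map $\delta_r\colon A_r\to N$. For $\alpha\in A_r$, let $\alpha_0\in N$ be its restriction to $S_1$.

### 3.2. Reduction to column zero

**Lemma 3.** *The classes in column $-2n$ that survive to $E^{2r}$ are the $y^n\alpha_0$ with $\alpha\in A_r$, and*
$$d^{2r}(y^n\alpha_0)=y^{n+r}\delta_r\alpha .$$

*Proof.* For $v\in nL$ and $w\in rL$, the formula $(v,w)\mapsto(v/|w|,w/|w|)$ defines $G$-homeomorphisms
$$S_{n+r}/S_n\cong S^{nL}\wedge(S_r)_+ ,\tag{2}$$
compatible as $r$ varies.

In particular $(S_\infty)_+\wedge_{\mathbb T}S^L=\mathbb CP^\infty$. The unit $\mathbb CP^1=S^\rho\to S^\rho\wedge H$ extends over $\mathbb CP^\infty$, because the obstruction groups $\pi_{j\rho-1}H$ vanish. This is the usual Real orientation. It gives a map of $H$-modules $H\wedge S^L\to H\wedge S^\rho$ in $\mathcal C$. That map is the identity on underlying $C_2$-spectra, so it is an equivalence. We obtain natural Thom isomorphisms $h(K)\cong h(S^{nL}\wedge K)$ of degree $-n\rho$.

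By (2), these identify the restriction and connecting maps of $(S_{n+r}/S_n)_r$ with those of $((S_r)_+)_r$. On each layer the identification is the identity of $N$. Indeed, (2) carries the $C_2$-cell $S^{(n+j)\rho}$, where the last coordinate is real and positive, homeomorphically onto $S^{n\rho}\wedge S^{j\rho}$, and there the Thom class is the unit. So the lemma reduces to $n=0$, where it holds by definition. ∎

### 3.3. The product formula

From now on $X$ is a monoid in the homotopy category of $\mathcal C$. The groups $A_r$ are rings under the cup product, and $\alpha\mapsto\alpha_0$ is a ring map to the Pontryagin ring $N$. Write $\partial=\delta_1\colon N\to N$.

**Lemma 4.** *For $x,z\in N$,*
$$\mu x=x+a_\sigma\partial x,\qquad \partial(xz)=(\partial x)z+\mu(x)\,\partial z.\tag{3}$$
*For $r\ge2$ and $\alpha,\beta\in A_r$,*
$$\delta_r(\alpha\beta)=(\delta_r\alpha)\beta_0+\alpha_0\,\delta_r\beta.\tag{4}$$

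*Proof.* As a $C_2$-space, $S_r=S(r\rho)$ is the representation sphere $S^U$, where $U=r\rho-1$. We take $e=(1,0,\dots,0)$ as the point at infinity, so $-e$ is the origin. Forgetting $\mathbb T$-equivariance is a ring map
$$\varphi\colon A_r\to\pi_\star F(S(r\rho)_+,M)=N\oplus N\iota ,$$
where $\iota\in\widetilde H^U(S^U)$ is the fundamental class, which is central.

The first component of $\varphi$ is evaluation at $e$. The second is $\varphi$ followed by the connecting map of the pair $(D(r\rho),S(r\rho))$. This is $\delta_r$, by naturality for the characteristic map of the next cell. Thus
$$\varphi(\alpha)=\alpha_0+(\delta_r\alpha)\iota.\tag{5}$$

The diagonal $S^U\to S^U\wedge S^U$ can be rotated to $v\mapsto(v,0)$, so $\iota^2=a_U\iota$. The coefficient of $\iota$ in $\varphi(\alpha\beta)=\varphi(\alpha)\varphi(\beta)$ is therefore
$$\delta_r(\alpha\beta)=(\delta_r\alpha)\beta_0+\alpha_0\,\delta_r\beta+a_U\,\delta_r\alpha\,\delta_r\beta.\tag{6}$$

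If $r\ge2$, then $U$ contains a trivial line, so $a_U=0$. This gives (4).

If $r=1$, then $U=\sigma$ and $\varphi(x)$ is the orbit map $t\mapsto tx$ on $\mathbb T$. Evaluating (5) at the origin $-1$ gives $\mu x=x+a_\sigma\partial x$. Substituting this in (6) gives the rest of (3). ∎

### 3.4. The pages

The involution $\mu$ is induced by a map of ring $C_2$-spectra, so it is an automorphism of the comodule algebra $N$. Hence
$$(y^mx)(y^nz)=y^{m+n}\mu^n(x)z$$
makes $E^2$ a comodule algebra. It is the algebra $N\langle y\rangle$ of the theorem.

By Lemma 3, $d^2(y^nx)=y^{n+1}\partial x$. Therefore $\partial\partial=0$, and (3) gives $\mu\partial=\partial=\partial\mu$. Using (3) again,
$$
\begin{aligned}
d^2\bigl((y^mx)(y^nz)\bigr)&=y^{m+n+1}\bigl((\partial x)z+\mu^{n+1}(x)\,\partial z\bigr)\\
&=(y^{m+1}\partial x)(y^nz)+(y^mx)(y^{n+1}\partial z).
\end{aligned}
$$
So $d^2$ is a derivation, and $E^4$ inherits the product.

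Now let $r\ge2$, and suppose that $E^{2r}$ inherits the product. By Lemma 3, two homogeneous classes are represented by $y^m\alpha_0$ and $y^n\beta_0$ with $\alpha,\beta\in A_r$. Both $y^m\alpha_0$ and $y^{m+r}\delta_r\alpha$ represent classes of $E^{2r}$, so they are $d^2$-cycles. By (3), $\mu$ fixes $\alpha_0$ and $\delta_r\alpha$.

The product of our two classes is thus represented by $y^{m+n}(\alpha\beta)_0$. By Lemma 3 and (4), its differential is
$$y^{m+n+r}\delta_r(\alpha\beta)=(y^{m+r}\delta_r\alpha)(y^n\beta_0)+(y^m\alpha_0)(y^{n+r}\delta_r\beta).$$
So $d^{2r}$ is a derivation. By induction, every page, and hence $E^\infty$, inherits the comodule algebra structure.

### 3.5. The abutment

Put $A=\lim A_n$, $F^n=\ker(A\to A_n)$ and $B=h(S^0)$. The map $(S_\infty)_+\to S^0$ is an equivalence in $\mathcal C$, so the ring map $B\to A$ is onto by the Milnor sequence.

Let $\tilde y\in B$ be the restriction of the Thom class along $S^0\to S^L$. It is central, since it comes from $H$. The cofibre sequence $(S_n)_+\to S^0\to S^{nL}$ gives $\ker(B\to A_n)=\tilde y^nB$. Hence $F^n=\tilde y^nA$, and the filtration is multiplicative.

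For $b\in B$, the class $\tilde y^nb$ is detected by $y^nb_0$. To see this, consider the Thom image of $b$ in $h(S^{nL})$. Its pullback along the constant map $S_{n+1}\to S^{nL}$ at $0$ is the image of $\tilde y^nb$ in $A_{n+1}$. By the proof of Lemma 3, its pullback along $(v,w)\mapsto v/|w|$ is the image of $y^nb_0\in E^2_{-2n}$. The two maps are $G$-homotopic through $(1-t)v/(|w|+t)$.

Each $b_0$ is a cycle, so it is fixed by $\mu$. Thus $(\tilde y^mb)(\tilde y^nc)=\tilde y^{m+n}bc$ is detected by $(y^mb_0)(y^nc_0)$, and $\operatorname{gr}A\to E^\infty$ is a ring map. In filtration $n$ this map is an inclusion between submodules of the comodule $A_{n+1}$. Under strong convergence these submodules are equal, so the map is an isomorphism of comodule algebras. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1. The operations

We recall Wilson's construction [W1], with a proof of the homology calculation we need. Let $\tau$ be the sign representation of $\Sigma_2$, and let $E=S(\infty\rho\otimes\tau)$. Write
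$$Z_{h\Sigma_2}=E_+\wedge_{\Sigma_2}Z,\qquad D_2Z=(Z\wedge Z)_{h\Sigma_2}.$$
These constructions apply pointwise in $\mathcal C$. Since $M=H\wedge X$ is now a $C_2$-$E_\infty$-algebra, a map $z\colon Z\to M$ gives a map $P(z)\colon D_2Z\to D_2M\to M$. Its $H$-linear extension induces $P(z)_*\colon H_\star D_2Z\to N$.

Put
$$V_{2k}=W_{2k}=k\rho,\qquad V_{2k+1}=k\rho+1,\qquad W_{2k+1}=k\rho+\sigma,$$
and $P_i=(S^{V_i\otimes\tau})_{h\Sigma_2}$. Then $D_2S^{V_i}=S^{V_i}\wedge P_i$, and the underlying spectrum of $P_i$ is $\mathbb RP_i^\infty$.

Let $\lambda=(V_{i+1}-V_i)\otimes\tau$. Smashing $S(\lambda)_+\to S^0\to S^\lambda$ with $S^{V_i\otimes\tau}$ and taking orbits gives a cofibre sequence
$$S^{W_i}\to P_i\to P_{i+1}.$$

For $i<j$, the map $H_{W_j}P_i\to H_{W_j}P_{i+1}$ is bijective. Indeed, (1) gives $\pi_{W_j-W_i}H=0$, and also $\pi_{W_j-W_i-1}H=0$ unless $W_j-W_i=1$. In that case the boundary map lands in $\pi_0H$. It is then detected on underlying mod 2 homology, where it is zero.

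So the bottom cell of $P_j$ lifts uniquely to a class $e_j\in H_{W_j}P_i$ for each $i\le j$. It maps to zero in $P_{j+1}$. The classes $e_j$ with $j\ge i$ form a $\pi_\star H$-basis of $H_\star P_i$: killing them successively in $H\wedge P_i$ leaves $\operatorname{colim}_jH\wedge P_j=0$.

We use the same names for suspensions of these classes. For $x$ of degree $V_i$ and $j\ge i$, Wilson's operations are
$$Q^{W_j}x=P(x)_*e_j .$$
To check that the normalizations agree, use the properties in [W2, §1.2]. Stability makes his classes compatible with the maps $P_i\to P_{i+1}$, so it suffices to compare in $P_j$. For even $j$, his class is the bottom cell because $Q^{k\rho}$ is squaring in degree $k\rho$. For odd $j$, it is the only nonzero element of $H_{W_j}P_j=\mathbb F_2$.

### 4.2. A complex with no differentials

Let $V=V_i$ be the degree of $x$, and put $m=i+2r-1$. Choose $\alpha\in A_r$ with $\alpha_0=x$ and $\delta_r\alpha=\delta x$. Any representative $\delta x$ of the differential can be obtained this way, since its indeterminacy is $\delta_r(\ker(A_r\to A_1))$. Regard $\alpha$ as a map $(S_r)_+\wedge S^V\to M$ in $\mathcal C$.

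Let $\Sigma_2$ act antipodally on $S_r$, and define an object of $\mathcal C$ by
$$Y=\bigl((S_r)_+\wedge S^V\wedge S^V\bigr)_{h\Sigma_2}.$$
Collapsing $S_r$ to a point gives $g\colon Y\to D_2S^V$. On underlying $C_2$-spectra, this fits in a cofibre sequence
$$Y\xrightarrow{\,g\,}S^V\wedge P_i\to S^V\wedge P_{i+2r}.$$
The second map is onto in homology. So $g_*$ is injective, and it identifies $H_\star Y$ with the free module on $e_i,\dots,e_m$.

The $\mathbb T$-action on $D_2S^V$ is trivial, so all its homology classes extend over $S_\infty$. By Lemma 3, its spectral sequence has no nonzero differentials. Since $g$ is injective on $E^2$, the same holds for $Y$.

The map $S_r\to S_r\times S_r$ given by $v\mapsto(v,-v)$ is $G\times\Sigma_2$-equivariant. It gives a map in $\mathcal C$,
$$f\colon Y\to D_2\bigl((S_r)_+\wedge S^V\bigr)\xrightarrow{P(\alpha)}M .$$
By naturality for $H\wedge Y\to M$, the classes $f_*e_i,\dots,f_*e_m$ survive to $E^\infty$.

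### 4.3. Identifying the classes

We may now forget the $\mathbb T$-action. With $U=r\rho-1$, the collapse maps $c\colon(S_r)_+\to S^0$ and $q\colon(S_r)_+\to S^U$ give a stable splitting. Formula (5) says that $\alpha=x\circ c+\delta x\circ q$. Correspondingly,
$$D_2\bigl((S_r)_+\wedge S^V\bigr)\simeq D_2S^V\ \vee\ D_2S^{U+V}\ \vee\ S^{U+2V},$$
and $P(\alpha)$ has components $P(x)$, $P(\delta x)$ and $x\,\delta x$. The projection to the last summand is the double-cover transfer followed by $q\wedge c$.

The three components of the map from $Y$ are as follows.

1. The first is $g$.
2. The second is null. It is induced by the map $(S_r)_+\to S^U\wedge S^U$, $v\mapsto v\wedge(-v)$. This map misses the origin $(-e)\wedge(-e)$, whose complement contracts $C_2\times\Sigma_2$-equivariantly to the basepoint.
3. By naturality of the transfer, the third is
$$t\colon Y\xrightarrow{\mathrm{tr}}(S_r)_+\wedge S^{2V}\xrightarrow{\,q\,}S^{U+2V}.$$

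Since $U+V=W_m$, we obtain
$$f_*e_j=Q^{W_j}x+t_j\,x\,\delta x,\qquad t_j=t_*e_j\in\pi_{W_j-W_m}H .$$

The coefficient $t_m\in\mathbb F_2$ is detected on underlying spectra. There $Y$ is a Thom spectrum over $\mathbb RP^{2r-1}$ with top class $e_m$. The transfer takes the mod 2 fundamental class of $\mathbb RP^{2r-1}$ to that of $S^{2r-1}$. So $t_m=1$.

For $j<m$, write $W_j-W_m=p+q\sigma$. Then $p+q<0$ and $p=\lfloor j/2\rfloor-\lfloor m/2\rfloor$. By (1), $t_j=0$ unless $m$ is odd and $j=m-1$. In case (b), $m$ is even, so (b) is proved.

In case (a), it remains to find $t_{m-1}$. Replace $S(r\rho)$ by its equator $S(r\rho-\sigma)=S^{U-\sigma}$ in the definition of $Y$. The resulting $C_2$-spectrum $Y'$ is the fibre of $S^V\wedge P_i\to S^V\wedge P_m$, so its top class maps to $e_{m-1}$. As before, the transfer sends this top class to the fundamental class of $S^{U-\sigma+2V}$. The inclusion $S^{U-\sigma}\to S^U$ is a suspension of $a_\sigma$. Hence $t_{m-1}=a_\sigma$, which proves (a). ∎

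## 5. The correction term is necessary

For $r=1$, Theorem B(a) of [CGKMQ] asserts that $Q^{k\rho}x=x^2$ survives whenever $|x|=k\rho$ and $d^2x\ne0$. Theorem 2 gives instead the class
$$x^2+a_\sigma x\,\partial x=x\,\mu(x).$$

**Proposition 5.** *For every $k\ge0$ there is a $C_2$-$E_\infty$-algebra $X$ in $\mathcal C$ and a class $x\in H_{k\rho}X$ such that $d^2x\ne0$ and $d^2(x^2)\ne0$.*

*Proof.* Let $X$ be the free $C_2$-$E_\infty$-algebra on $\mathbb T_+\wedge S^{k\rho}$, and let $x$ be the class of the sphere over $1\in\mathbb T$. The summand $D_2(\mathbb T_+\wedge S^{k\rho})$ of $X$ is a Thom spectrum over $K=E\times_{\Sigma_2}\mathbb T^2$. For a point $p\in E^{C_2}$, the classes $x^2$ and $\mu(x^2)$ are its fibres over $[p;1,1]$ and $[p;-1,-1]$.

The subspace $E^{C_2}\times_{\Sigma_2}\{\pm1\}^2$ is a union of components of $K^{C_2}$, and these two points lie in different components of it. On geometric fixed points, the two fibres are therefore bottom cells of different wedge summands. Their mod 2 homology classes are distinct, so $\mu(x^2)\ne x^2$. It follows that $\mu x\ne x$ as well. By (3), both $\partial(x^2)$ and $\partial x$ are nonzero. ∎

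The argument in [CGKMQ, §6] treats $Q^{(k+r-1)\rho}(\delta x)$ as zero, but this class lies just outside the vanishing range of [W2, §1.2]. The correction does not affect the uses of part (a) in [CGKMQ, §7]. There $r=1$ and $Q^{k\rho+\sigma}x=0$, so $x\,\delta x$ survives, and then so does $x^2$.
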